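\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mthm*}{Main Theorem}

\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbbm 1}
\newcommand{\Ha}{\mathscr H}
\newcommand{\Ring}{\mathscr R}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{On the isometries of spaces of functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the surjective linear isometries between spaces of functions of bounded variation in dimension at least two. For arbitrary connected open sets, every such isometry $\BV(\Omega)\to\BV(\Omega')$ is, up to sign, the composition with a rigid motion. On the whole space, with the total variation as the norm, every such isometry is induced by a similarity. Neither positivity nor weak* continuity is assumed. As applications, we describe the isometries of the space of planar divergence-free measures, we show that a complete Riemannian manifold is determined by its space $\BV$, and we prove that $\BV$ has non-isometric preduals.
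\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a \emph{domain}, i.e.\ a non-empty connected open set. This paper concerns the real Banach space $\BV(\Omega)$ with its usual norm
\[
\|f\|_{\BV}:=\|f\|_{L^1(\Omega)}+|Df|(\Omega),
\]
and, for $d\ge2$, its homogeneous counterpart
\[
\FV(\R^d):=\{f\in L^{1^*}(\R^d): |Df|(\R^d)<\infty\},\qquad \|f\|_{\FV}:=|Df|(\R^d),
\]
where $1^*=d/(d-1)$. Composition with a rigid motion preserves the first norm. The second one is also preserved by suitably normalized dilations. It is natural to ask whether there are any other isometries and, in particular, whether $\Omega$ can be recovered from the Banach space $\BV(\Omega)$.

Questions of this kind go back to Banach \cite{Ban}, who treated spaces of continuous and of $p$-integrable functions; see \cite{FJ} for the later theory. Isometries of Sobolev spaces were studied in \cite{DK}, by means of extension theorems for isometries between subspaces of $L^p$. Under the additional assumption that the operator respects the order, the domain or the manifold is recovered from Sobolev spaces in \cite{BN} and from the heat semigroup in \cite{ABE}. For Lipschitz-free spaces see \cite{CDT}. We are not aware of an earlier description of the isometries of $\BV$ or $\FV$ in more than one variable, even on $\R^d$ or on a ball. The following result gives a complete answer, with no hypothesis on the boundaries.

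\begin{mthm*}
Let $d,d'\ge2$.
\begin{enumerate}
\item[(i)] Let $\Omega\subset\R^d$ and $\Omega'\subset\R^{d'}$ be domains and let $T\colon\BV(\Omega)\to\BV(\Omega')$ be a surjective linear isometry. Then $d=d'$, and there are $\sigma\in\{\pm1\}$ and a rigid motion $\varphi$ of $\R^d$ such that $\varphi(\Omega')=\Omega$ up to a Lebesgue null set and
\[
Tf=\sigma\, f\circ\varphi\qquad\text{for all }f\in\BV(\Omega).
\]
\item[(ii)] Let $T\colon\FV(\R^d)\to\FV(\R^{d'})$ be a surjective linear isometry. Then $d=d'$, and there are $\sigma\in\{\pm1\}$, $\lambda>0$, $O\in O(d)$ and $b\in\R^d$ such that
\[
Tf(y)=\sigma\lambda^{d-1}f(\lambda Oy+b)\qquad\text{for all }f\in\FV(\R^d).
\]
\end{enumerate}
\end{mthm*}

Here rigid motions include reflections. Part (ii) has no analogue for $d=1$. Indeed, modulo constants the functions of finite variation on $\R$ form the space of finite measures, on which every Borel bijection of $\R$ acts isometrically.

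The proof starts from the extreme points of the unit ball, which are multiples of indicator functions. This fact is due to Fleming \cite{Fle}. Descriptions in terms of indecomposable and simple sets are given in \cite{ACMM} and, for the two norms above on $\R^d$, in \cite{BG}. Two difficulties remain. First, the value and the sign of the image of an indicator could depend on the set. Second, all elements of the closed span of the extreme points have only jump part in their derivative, and $T$ is not known to be weak* continuous.

We deal with the first difficulty in Section~\ref{s-ind}, by joining two polytopes with three disjoint corridors. This is a continuous analogue of the role of $3$-connectedness in Whitney's theorem on graphs with the same cycles \cite{Whi}, which is applied to isometries in \cite{CDT}. In Section~\ref{s-geo} we prove that the resulting transformation of sets preserves volume and perimeter separately, and deduce that it is a rigid motion. The second difficulty is removed in Section~\ref{s-id}, where we show that an isometry fixing all indicators is the identity.

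\subsection{Applications}
Two open sets which differ by a null set have the same closure. Hence the Main Theorem contains a result of Banach--Stone type.

\begin{corollary}
Let $\Omega,\Omega'$ be domains of dimension at least $2$, each equal to the interior of its closure. Then $\BV(\Omega)$ and $\BV(\Omega')$ are linearly isometric if and only if $\Omega$ and $\Omega'$ are congruent.
\end{corollary}

Let $\mathcal J(\R^2)$ be the space of finite divergence-free $\R^2$-valued measures on the plane, normed by the total variation. By \cite{BG}, the rotated gradient $\nabla^\perp$ is an isometry of $\FV(\R^2)$ onto $\mathcal J(\R^2)$. Applying $\nabla^\perp$ to the formula in (ii) gives the following.

\begin{corollary}
The surjective linear isometries of $\mathcal J(\R^2)$ are exactly the maps $\bm\mu\mapsto\pm O\,\psi_\#\bm\mu$, where $\psi(x)=\lambda Ox+b$ is a similarity and $\psi_\#$ is the componentwise push-forward.
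\end{corollary}

The next two results are proved in Section~\ref{s-app}. Manifolds are smooth and have no boundary.

\begin{theorem}\label{t-man}
Let $M,M'$ be complete connected Riemannian manifolds of dimension at least $2$. Every surjective linear isometry $\BV(M)\to\BV(M')$ has the form $f\mapsto\pm f\circ\varphi$ for an isometry $\varphi$ of $M'$ onto $M$.
\end{theorem}

For many dual spaces, weak* continuity of isometries follows from uniqueness of the predual. This route is closed for $\BV$.

\begin{theorem}\label{t-predual}
For every domain $\Omega\subset\R^d$, $d\ge2$, there are two Banach spaces which are not linearly isometric and whose duals are both linearly isometric to $\BV(\Omega)$. The same holds for $\FV(\R^d)$.
\end{theorem}

\section{Preliminaries and notation}

\subsection{General notation}
The Lebesgue measure of $E$ is $|E|$. Measurable sets are identified when they differ by a null set, except in topological statements. We write $X$ for either $\BV(\Omega)$ or $\FV(\R^d)$, with $\Omega=\R^d$ in the second case, and $\|\cdot\|$ for its norm. The family
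\[
\Ring:=\{E\subset\Omega:\1_E\in X\}
\]
is the ring of sets of finite measure and finite perimeter in $\Omega$. The symbols $X'$ and $\Ring'$ refer to the target space. Throughout, $T\colon X\to X'$ is as in the Main Theorem.

A \emph{polytope} is the convex hull of a finite set, assumed to have non-empty interior. A \emph{polyhedron} is a finite union of polytopes. A \emph{block} is a polyhedron which is piecewise linearly homeomorphic to $[0,1]^d$. The interior and the complement of a block are connected.

\subsection{Sets of finite perimeter}
Our reference is \cite[Chapter 3]{AFP}. We write $P(E;U)=|D\1_E|(U)$ and $P(E)=P(E;\Omega)$, so that perimeters are always relative to the domain under consideration. The reduced boundary in $\Omega$ is $\partial^*E$, and $E^1$ is the set of points of $\Omega$ where $E$ has density one. The Coarea Formula states that
\[
|Df|(B)=\int_\R\Ha^{d-1}(\partial^*\{f>t\}\cap B)\,dt\qquad\text{for Borel sets }B\subset\Omega.
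\]
For disjoint $E,F\in\Ring$ we define their \emph{interface} by
\[
I(E,F):=\tfrac12\big(P(E)+P(F)-P(E\cup F)\big)=\Ha^{d-1}(\partial^*E\cap\partial^*F).
\]
By Federer's Theorem \cite[Theorem 3.61]{AFP}, a set of finite perimeter has density $1/2$ on its reduced boundary, and density $0$ or $1$ at $\Ha^{d-1}$-a.e.\ other point. Consequently, for $E,G\in\Ring$,
\begin{equation}\label{e-interface}
I(E\cap G,E\setminus G)=\Ha^{d-1}(\partial^*G\cap E^1).
\end{equation}

\subsection{The space $\FV$}
For $f\in\FV(\R^d)$ and any orthonormal coordinates, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{e-GN}
\|f\|_{L^{1^*}}\le\prod_{j=1}^d|D_jf|(\R^d)^{1/d}.
\end{equation}
If $\chi_r$ is a standard cut-off function between $B_r$ and $B_{2r}$, then
\[
\|(1-\chi_r)f\|_{\FV}\le|Df|(B_r^c)+\|\nabla\chi_r\|_{L^d}\|f\|_{L^{1^*}(B_r^c)}\to0\qquad\text{as }r\to\infty.
\]
Thus compactly supported functions are dense, and $Df(\R^d)=0$ for all $f\in\FV(\R^d)$. Moreover, if $E\in\Ring$, then $\liminf_{r\to\infty}P(E\setminus B_r)=0$. Indeed, for a.e.\ $r$ this perimeter equals $P(E;B_r^c)+\Ha^{d-1}(E^1\cap\partial B_r)$, and the last term is integrable in $r$. So every indicator in $\FV(\R^d)$ is a norm limit of indicators of bounded sets.

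\subsection{Strong approximation}
We need to approximate indicators in norm, and not only strictly.

\begin{lemma}\label{l-approx}
Let $E\in\Ring$ and $E\Subset\Omega$. There are polyhedra $K_k\subset\Omega$ and $C^1$ diffeomorphisms $\Psi_k$ of $\R^d$, each equal to the identity outside a compact subset of $\Omega$, such that $\1_{K_k}\circ\Psi_k\to\1_E$ in $X$.
\end{lemma}

\begin{proof}
Federer's approximation theorem \cite[4.2.20]{Fed} states the following. Given a compactly supported integral current $Z$ and $\e>0$, there are an integral polyhedral chain $Z'$, supported in the $\e$-neighbourhood of $\operatorname{spt}Z$, and a $(1+\e)$-bi-Lipschitz $C^1$ diffeomorphism $\Psi$, equal to the identity outside that neighbourhood, such that $Z'-\Psi_\#Z$ and its boundary have mass at most $\e$.

Applied to the $d$-dimensional current defined by $E$, it gives functions $s_k\to\1_E$ in $X$, where $s_k\circ\Psi_k^{-1}$ is an integer combination of indicators of polytopes in $\Omega$. Put $t_k:=\min\{s_k^+,1\}$. This function has the required form, and $t_k\to\1_E$ in $L^1$. By the Coarea Formula and lower semicontinuity,
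\[
\limsup_k|D(s_k-t_k)|(\Omega)=\limsup_k\big(|Ds_k|(\Omega)-|Dt_k|(\Omega)\big)\le0.\qedhere
\]
\end{proof}

\subsection{Extreme points}
We use only the elementary part of the results of \cite{Fle,ACMM,BG}. We recall the proof, since $\Omega$ is arbitrary here.

\begin{lemma}\label{l-ext}
Every extreme point of the unit ball of $X$ is a multiple of an indicator. Conversely, if $K\subset\Omega$ is the image of a block under a $C^1$ diffeomorphism of $\R^d$, then $\1_K/\|\1_K\|$ is an extreme point.
\end{lemma}

\begin{proof}
Let $f$ be extreme and $t\ge0$. By the Coarea Formula, the norms of the two terms in $f=(f-t)^++\min\{f,t\}$ add up to $\|f\|$. Hence both terms are non-negative multiples of $f$. The choice $t=0$ shows that $f$ has constant sign, say $f\ge0$. If $0<t<\operatorname{ess\,sup}f$, then $(f-t)^+$ is a positive multiple of $f$, so $f=0$ on $\{f\le t\}$. Therefore $f$ has only one non-zero value.

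Suppose next that $\1_K=g+h$ with $\|\1_K\|=\|g\|+\|h\|$. Then $|Dg|+|Dh|=|D\1_K|$, so $g$ is locally constant off $\partial K$, and hence constant on $\inte K$. In the $\BV$ case we also have $|g|+|h|=\1_K$. In the $\FV$ case $g$ is constant on $\R^d\setminus K$ and belongs to $L^{1^*}$. In both cases $g=0$ outside $K$, so $g$ is a multiple of $\1_K$.
\end{proof}

\section{Images of indicator functions}\label{s-ind}

The aim of this section is to show that, for sets compactly contained in $\Omega$, the non-zero value of $T\1_E$ does not depend on $E$. We begin with polyhedra.

\begin{lemma}\label{l-poly}
Let $\Psi$ be a $C^1$ diffeomorphism of $\R^d$ with $\Psi(\Omega)=\Omega$. There is $c\ne0$ such that $c^{-1}T(\1_K\circ\Psi)$ is an indicator for every polyhedron $K\subset\Omega$.
\end{lemma}

\begin{proof}
All polyhedra in this proof are contained in $\Omega$. Write $u_K:=T(\1_K\circ\Psi)$. By Lemma~\ref{l-ext}, if $K$ is a block then $u_K$ is a non-zero multiple of an indicator. Let $m(K)>0$ be the modulus of its non-zero value.

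\emph{Step 1. Corridors.}
Let $Q,Q'$ be disjoint polytopes. Since $d\ge2$, the set $\Omega\setminus(Q\cup Q')$ is connected. Join a relative interior point of a facet of $Q$ to one of a facet of $Q'$ by a simple polygonal arc through this set. Thicken the arc to a thin polyhedral tube, piecewise linearly homeomorphic to $[0,1]\times[0,1]^{d-1}$, which meets $Q$ and $Q'$ exactly in its two ends. Three disjoint cubes in $(0,1)^{d-1}$ then determine disjoint blocks $C_1,C_2,C_3$, and the sets
\begin{equation}\label{e-blocks}
Q\cup C_i,\qquad Q\cup C_i\cup Q',\qquad Q\cup C_1\cup C_2,\qquad Q\cup C_1\cup C_2\cup C_3
\end{equation}
are blocks as well.

\emph{Step 2. The modulus is constant.}
Let $K,K'$ be blocks with disjoint interiors whose union is a block. The identity $u_K+u_{K'}=u_{K\cup K'}$ has the form $\alpha\1_A+\beta\1_B=\gamma\1_C$. Since $T$ is injective, $A\ne B$; say $|A\setminus B|>0$. Then $\gamma=\alpha$. If also $|B\setminus A|>0$, then $\beta=\gamma$. Otherwise $B\subset A$, so $\alpha+\beta\in\{0,\alpha\}$ and $\beta=-\alpha$. In either case
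\[
m(K)=m(K')=m(K\cup K').
\]
It follows that $m$ takes the same value on $Q$, $Q'$, the $C_i$ and all the sets \eqref{e-blocks}. Any two polytopes are disjoint from a third one, so this value is the same for all polytopes. Dividing all the $u_K$ by it, we may suppose that it equals $1$.

Adjoin to $\Omega'$ an atom $*$ of measure one, put $N:=\Omega'\cup\{*\}$, and set $u_K(*):=0$. For each polytope $Q$ there is a unique set $A_Q\subset N$, different from $\emptyset$ and from $N$, such that $u_Q-\1_{A_Q}$ is constant on $N$. The constant is $-1$ if $*\in A_Q$ and $0$ otherwise. Changing the sign of all the $u_K$ replaces each $A_Q$ by its complement.

\emph{Step 3. If $Q\cap Q'=\emptyset$, then $A_Q\cap A_{Q'}=\emptyset$ or $A_Q\cup A_{Q'}=N$.}
Suppose not. Choose $y\in A_Q\cap A_{Q'}$ and $z\notin A_Q\cup A_{Q'}$ outside the exceptional null sets of the finitely many relations used below, and put $a(K):=u_K(y)-u_K(z)$. Then $a$ is additive and $a(Q)=a(Q')=1$. By Step 2, $|a|\le1$ on the sets \eqref{e-blocks}. From $a(Q\cup C_i\cup Q')\le1$ we get $a(C_i)\le-1$ for each $i$. Hence
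\[
a(Q\cup C_1\cup C_2\cup C_3)\le1-3=-2,
\]
which is a contradiction.

\emph{Step 4. The same alternative holds for all pairs.}
Let $Q_1,Q_2,Q_3$ be disjoint polytopes with $A_{Q_1}\cap A_{Q_2}=\emptyset$. If $A_{Q_1}\cup A_{Q_3}=N$, then $A_{Q_2}\subset A_{Q_3}$, and both alternatives of Step 3 fail for $Q_2,Q_3$. Therefore $A_{Q_1}\cap A_{Q_3}=\emptyset$. Using two auxiliary cubes, we can pass from any disjoint pair to any other by replacing one polytope at a time in this way. So the first alternative holds either for all pairs or for none. After changing the sign of all the $u_K$ if necessary, it holds for all pairs.

\emph{Step 5. Conclusion.}
Let a polytope $Q$ be subdivided into finitely many polytopes $Q_i$, and let $Q'$ be a cube disjoint from $Q$. The function $\1_{A_Q}-\sum_i\1_{A_{Q_i}}$ is constant and vanishes on $A_{Q'}$. Thus the sets $A_{Q_i}$ form a partition of $A_Q$.

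If $*\in A_Q$, we can therefore find polytopes $Q^k\subset Q$ with $\diam Q^k\to0$ and $*\in A_{Q^k}$. Then $u_{Q^k}=-1$ on the fixed set $A_{Q'}\subset\Omega'$, which has positive measure. On the other hand $\|u_{Q^k}\|\to0$, because $Q^k$ is convex and $d\ge2$. This is impossible, so $u_Q=\1_{A_Q}$ for every polytope $Q$.

It remains to check that $A_Q\cap A_{Q'}=\emptyset$ when $Q,Q'$ merely have disjoint interiors. After subdividing both, we may assume that they are either disjoint or contained in a common cube in $\Omega$. The first case is Step 4. In the second case, cut the cube along the hyperplanes of all facets of $Q$ and $Q'$ and use the partition property. Since every polyhedron is a finite union of polytopes with disjoint interiors, the lemma follows.
\end{proof}

\begin{proposition}\label{p-compact}
There is $c\neq0$ such that $c^{-1}T\1_E$ is an indicator for every $E\in\Ring$ with $E\Subset\Omega$.
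\end{proposition}

\begin{proof}
Each diffeomorphism in Lemma~\ref{l-approx} preserves $\Omega$ and is the identity on some cube in $\Omega$. Hence its constant in Lemma~\ref{l-poly} is the same as that of the identity map. It is now enough to observe that a norm limit of indicators is an indicator.
\end{proof}

\section{Volume, perimeter and rigid motions}\label{s-geo}

From now on we assume $c>0$, replacing $T$ by $-T$ if necessary. Whenever $c^{-1}T\1_E$ is an indicator, we write
\[
T\1_E=c\,\1_{A(E)}.
\]
By linearity, on any ring of sets where it is defined the map $A$ preserves disjoint unions. It then also preserves intersections and differences. In the $\BV$ case the volumes cancel in the expression $\|\1_E\|+\|\1_F\|-\|\1_{E\cup F}\|$ for disjoint $E,F$. So in both cases
\begin{equation}\label{e-Iinv}
I(E,F)=c\,I(A(E),A(F)).
\end{equation}

\begin{proposition}\label{p-ring}
The map $A$ is a bijection of $\Ring$ onto $\Ring'$. After composing $T$ with a normalized dilation in the $\FV$ case, we have
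\begin{equation}\label{e-sep}
|E|=c\,|A(E)|,\qquad P(E)=c\,P(A(E))\qquad\text{for all }E\in\Ring.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Case 1: $X=\BV(\Omega)$.}
Choose polyhedra $K_j\subset\inte K_{j+1}$ whose union is $\Omega$, and let $E\in\Ring$. The functions $f=\1_{E\setminus K_{j+1}}$ and $g=\1_{K_j}$ satisfy $\|f\pm g\|=\|f\|+\|g\|$. So do $Tf$ and $Tg$. Equality in the triangle inequality for the $L^1$ part of the norm, with both signs, forces $Tf\cdot Tg=0$. Consequently
\begin{equation}\label{e-local}
T\1_E=T\1_{E\cap K_{j+1}}=c\,\1_{A(E\cap K_j)}\qquad\text{on }A(K_j).
\end{equation}

We claim that the increasing sets $A(K_j)$ exhaust $\Omega'$. Let $F\in\Ring'$ with $F\Subset\Omega'$ and $|F|>0$. By Proposition~\ref{p-compact} applied to $T^{-1}$, we have $T^{-1}\1_F=c'\1_E$ for some $E\in\Ring$ and $c'\ne0$. Then \eqref{e-local} shows that $c'=1/c$ and $F\cap A(K_j)=A(E\cap K_j)$. By \eqref{e-interface} and \eqref{e-Iinv},
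\begin{equation}\label{e-per}
\begin{split}
P(E;\inte K_j)&\le I(K_j\cap E,K_j\setminus E)\\
&=c\,I(A(K_j)\cap F,A(K_j)\setminus F)\le c\,P(F).
\end{split}
\end{equation}
Thus $P(E)\le cP(F)$. Since $\|\1_E\|=c\|\1_F\|$, we obtain $c|F|\le|E|$. The same inequality applies to $F\setminus A(K_j)$, which corresponds to $E\setminus K_j$, and gives
\[
c\,|F\setminus A(K_j)|\le|E\setminus K_j|\to0.
\]
This proves the claim.

By \eqref{e-local}, the map $A$ is now defined on all of $\Ring$. The same holds for $T^{-1}$, so $A$ is a bijection. The computation \eqref{e-per} gives $P(E)\le cP(A(E))$ for every $E\in\Ring$, and the reverse inequality follows by symmetry. Subtracting this equality from $\|\1_E\|=c\|\1_{A(E)}\|$ we get \eqref{e-sep}.

\emph{Case 2: $X=\FV(\R^d)$.}
Every indicator is a norm limit of indicators of bounded sets. Hence Proposition~\ref{p-compact}, applied to $T$ and $T^{-1}$, shows that $A\colon\Ring\to\Ring'$ is a bijection with $P(E)=cP(A(E))$. If $Q$ is a cube of side $r$, the isoperimetric inequality in $\R^{d'}$ yields
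\begin{equation}\label{e-cube}
|A(Q)|\le C\,r^{(d-1)d'/(d'-1)}.
\end{equation}
If $d>d'$, the exponent is larger than $d$, and subdividing a cube gives $|A(Q)|=0$, which is absurd. By symmetry $d=d'$. Replacing $Tf(y)$ by $\lambda^{d-1}Tf(\lambda y)$ for a suitable $\lambda>0$, we may assume $c=1$.

The sharp isoperimetric inequality now gives $|A(B)|\le|B|$ for every ball $B$. Let $E\in\Ring$ be bounded, with $|\partial E|=0$. For any $\e>0$ we can cover $E$ by finitely many disjoint balls contained in $E$, together with finitely many cubes of total volume less than $\e$. By \eqref{e-cube} we get $|A(E)|\le|E|+C\e$, so $|A(E)|\le|E|$. By Lemma~\ref{l-approx} and \eqref{e-GN}, this inequality extends to all $E\in\Ring$. The opposite one follows by symmetry.
\end{proof}

\begin{proposition}\label{p-rigid}
With the normalization of Proposition~\ref{p-ring} we have $d=d'$ and $c=1$. Moreover, there is a rigid motion $\varphi$, with $\varphi(\Omega')=\Omega$ up to a null set, such that $A(E)=\varphi^{-1}(E)$ for all $E\in\Ring$.
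\end{proposition}

\begin{proof}
\emph{Step 1. A point map.}
The rings $\Ring$ and $\Ring'$ are dense among the sets of finite measure. By \eqref{e-sep}, $A$ therefore extends to an isomorphism of the measure algebras of $(\Omega,dx)$ and $(\Omega',c\,dy)$. By von Neumann's theorem (see \cite[Chapter 15]{Roy}), such an isomorphism is induced by a bimeasurable bijection between subsets of full measure. We thus have $\varphi\colon\Omega'\to\Omega$, defined a.e., with $A(E)=\varphi^{-1}(E)$.

\emph{Step 2. The map $\varphi$ is locally $1$-Lipschitz.}
Let $0\le f\in C_c^\infty(\R^d)$ with $|\nabla f|\le1$. We restrict $f$ to $\Omega$ and put $g:=f\circ\varphi$. Then $\{g>t\}=A(\{f>t\})$ for a.e.\ $t>0$, so $g\in\BV(\Omega')$. Let $F=A(E)\Subset\Omega'$ be an open ball. The Coarea Formula, \eqref{e-interface} and \eqref{e-Iinv} give
\begin{align*}
|Dg|(F)&=\int_0^\infty I(F\cap\{g>t\},F\setminus\{g>t\})\,dt\\
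&=\frac1c\int_0^\infty I(E\cap\{f>t\},E\setminus\{f>t\})\,dt
=\frac1c|Df|(E^1)\le\frac{|E|}c=|F|.
\end{align*}
Hence $|Dg|$ is bounded by the Lebesgue measure, and $g$ has a representative which is $1$-Lipschitz on every ball in $\Omega'$. We have $|x-x'|=\sup_f(f(x)-f(x'))$ for a countable family of such functions $f$. So, after a change on a null set, $\varphi\colon\Omega'\to\R^d$ is $1$-Lipschitz on every ball in $\Omega'$.

\emph{Step 3. Rigidity.}
The image of $\varphi$ contains almost all of $\Omega$, so $d\le d'$. By symmetry $d=d'$. Now $\varphi$ maps null sets to null sets, and $c|F|=|\varphi(F)|\le|F|$ for every ball $F\subset\Omega'$. Thus $c\le1$, and by symmetry $c=1$.

We conclude by a standard argument for volume preserving $1$-Lipschitz maps. Let $y,y'$ be distinct points such that the balls $B_r(y)$ and $B_r(y')$, with $r=|y-y'|/2$, lie in $\Omega'$. Their images are essentially disjoint subsets of full measure of $B_r(\varphi(y))$ and $B_r(\varphi(y'))$. Therefore $|\varphi(y)-\varphi(y')|\ge2r$. So $\varphi$ preserves distances locally, and agrees near each point with a rigid motion. Since $\Omega'$ is connected, this motion is the same at all points.
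\end{proof}

\section{Isometries which fix the indicators}\label{s-id}

We now pass from indicators to arbitrary functions.

\begin{proposition}\label{p-id}
Let $S\colon X\to X$ be a linear isometry such that $S\1_E=\1_E$ for all $E\in\Ring$. Then $S$ is the identity.
\end{proposition}

\begin{proof}
\emph{Case 1: $X=\BV(\Omega)$.}
Fix $f\in X$. Let $s$ be a finite linear combination of indicators of balls $B\Subset\Omega$ with $(|Df|+|DSf|)(\partial B)=0$. The equality $\|f+s\|=\|Sf+s\|$ becomes
\[
\|f+s\|_{L^1}-\|Sf+s\|_{L^1}=|DSf|(\Omega)-|Df|(\Omega).
\]
Such functions $s$ are dense in $L^1(\Omega)$, so this holds for all $s\in L^1(\Omega)$. Taking $s=-f$ and $s=-Sf$, we find $-\|Sf-f\|_{L^1}=\|Sf-f\|_{L^1}$. Hence $Sf=f$.

\emph{Case 2: $X=\FV(\R^d)$.} Put $R:=S-\mathrm{Id}$.

\emph{Step 1. For every $g\in X$ and every hyperplane $H$ we have $|DRg|(H)=0$.}
Let $Q$ be a rectangular box with inner normal $\nu$. The restriction of $Dg$ to $\partial Q$ is $j_g\,\nu\,\Ha^{d-1}$, where $j_g\in L^1(\partial Q)$ is the difference of the two traces of $g$ \cite[Theorem 3.77]{AFP}. By dominated convergence, as $t\to+\infty$,
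\[
\|g+t\1_Q\|-\|g-t\1_Q\|=\int_{\partial Q}\big(|j_g+t|-|j_g-t|\big)\,d\Ha^{d-1}\to2\int_{\partial Q}j_g\,d\Ha^{d-1}.
\]
The left-hand side does not change if $g$ is replaced by $Sg$. Hence $j_{Rg}$ has integral zero on $\partial Q$. Now take boxes with one face in $H$ and all other faces in $|DRg|$-negligible hyperplanes. We see that the jump of $Rg$ across $H$ has integral zero on a dense family of rectangles in $H$, and so it vanishes.

\emph{Step 2. An estimate on one cube.}
Let $f\in X$, let $Q$ be an open cube and put $g:=f\1_Q\in X$. Set
\[
m_Q:=|Df|(Q),\qquad\delta_Q:=m_Q-|Df(Q)|.
\]
Let $\mu$ and $\mu'$ be the restrictions of $Dg$ and $DSg$ to $\R^d\setminus\partial Q$; note that $\mu$ is the restriction of $Df$ to $Q$. By Step 1, $Dg$ and $DSg$ agree on $\partial Q$. They have the same total variation, and both give the value $0$ to $\R^d$. Therefore
\[
DRg=\mu'-\mu,\qquad|\mu'|(\R^d)=|\mu|(\R^d)=m_Q,\qquad\mu'(\R^d)=\mu(\R^d)=Df(Q).
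\]
Choose orthonormal coordinates in which $Df(Q)=|Df(Q)|e_1$, and write $\mu=\tau|\mu|$ with $|\tau|=1$. For $j\ge2$ we have $\tau_j^2\le2(1-\tau_1)$, so the Cauchy--Schwarz inequality gives
\[
\int|\tau_j|\,d|\mu|\le\sqrt{2m_Q\delta_Q}.
\]
The same bound holds for $\mu'$. Thus $|D_jRg|(\R^d)\le2\sqrt{2m_Q\delta_Q}$ for $j\ge2$, while $|D_1Rg|(\R^d)\le2m_Q$. By \eqref{e-GN},
\begin{equation}\label{e-onecube}
\|R(f\1_Q)\|_{L^{1^*}}\le3\,m_Q^{1-\theta}\delta_Q^{\theta},\qquad\theta:=\frac{d-1}{2d}.
\end{equation}

\emph{Step 3. Summation.}
Let $f$ have compact support. Take a cubic grid whose hyperplanes are $|Df|$-negligible. Then $f=\sum_Qf\1_Q$ is a finite sum, and \eqref{e-onecube} together with H\"older's inequality yields
\[
\|Rf\|_{L^{1^*}}\le3\|f\|^{1-\theta}\Big(\|f\|-\sum_Q|Df(Q)|\Big)^\theta.
\]
As the mesh tends to zero, $\sum_Q|Df(Q)|\to\|f\|$. Indeed, every field in $C_c(\R^d;\R^d)$ bounded by $1$ is uniformly approximated by fields bounded by $1$ and constant on the cubes. Hence $Rf=0$, and by density $R=0$.
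\end{proof}

\begin{proof}[Proof of the Main Theorem]
After a change of sign and, in case (ii), a normalized dilation, Proposition~\ref{p-rigid} gives $d=d'$ and a rigid motion $\varphi$ with $T\1_E=\1_E\circ\varphi$ for all $E\in\Ring$. By Proposition~\ref{p-ring}, the map $E\mapsto\varphi^{-1}(E)$ is a bijection of $\Ring$ onto $\Ring'$ which preserves the relative perimeter. Apply the Coarea Formula with the sets $\{f>t\}$ for $t>0$ and $\{f\le t\}$ for $t<0$. It shows that $Uf:=f\circ\varphi$ is an isometry of $X$ onto $X'$. The isometry $U^{-1}T$ fixes all indicators, so $T=U$ by Proposition~\ref{p-id}.
\end{proof}

\section{Manifolds and preduals}\label{s-app}

\begin{proof}[Proof of Theorem~\ref{t-man}]
Let $\Omega\Subset M$ be a coordinate ball whose chart extends to a neighbourhood of $\overline\Omega$. On functions supported in $\Omega$, the norm of $\BV(M)$ is equivalent to the Euclidean one, so Lemma~\ref{l-approx} holds in the chart. The proofs of Lemmas~\ref{l-ext} and~\ref{l-poly} do not use flatness of either metric. Hence there is $c_\Omega\ne0$ such that $c_\Omega^{-1}T\1_E$ is an indicator for every set $E\Subset\Omega$ of finite perimeter. Overlapping coordinate balls have the same constant, so $c_\Omega=c$ by connectedness. We may assume $c>0$.

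Any set $E\Subset M$ of finite perimeter can be cut into finitely many sets of finite perimeter, so small that any two of them either have disjoint closures or are compactly contained in a common coordinate ball. In both cases their images are disjoint. In the first case this follows as in the derivation of \eqref{e-local}, and in the second case by additivity. Thus Proposition~\ref{p-compact} holds on $M$.

Case 1 of Proposition~\ref{p-ring} now applies unchanged, with smooth compact sets $K_j$ (and $K_j=M$ if $M$ is compact). So do Steps 1 and 2 of Proposition~\ref{p-rigid}, with $f\in C_c^\infty(M)$ and small geodesic balls $F$. Here completeness of $M$ ensures that compactly supported functions recover the distance, and that $\varphi$ extends from a set of full measure to a $1$-Lipschitz map $M'\to M$. The same argument for $T^{-1}$ gives a $1$-Lipschitz map $M\to M'$. The two maps are inverse to each other a.e., hence everywhere. So $\varphi$ is an isometry and $c=1$. Case 1 of Proposition~\ref{p-id}, with small geodesic balls, completes the proof.
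\end{proof}

For the last result we use the Dixmier--Ng Theorem \cite{Ng}. It states that if the closed unit ball of $X$ is compact in a Hausdorff locally convex topology $\tau$, then $X$ is isometrically the dual of the space $Y_\tau$ of linear functionals which are $\tau$-continuous on the ball. The resulting weak* topology agrees with $\tau$ on the ball. Our construction imitates the passage from the space of null sequences to the space of convergent sequences as preduals of $\ell^1$.

\begin{proof}[Proof of Theorem~\ref{t-predual}]
The unit ball of $X$ is compact in the topology $\tau_0$ of $L^1_{\rm loc}(\Omega)$. Choose balls $B_k$ shrinking to a point $x_0\in\Omega$, such that the doubled balls $2B_k$ are pairwise disjoint and lie in a fixed compact set $K\subset\Omega$. Choose continuous fields $V_k$, compactly supported in $2B_k$, with $|V_k|\le1$ and equal to the inner normal on $\partial B_k$. The field $V:=\sum_kV_k$ is bounded by $1$ and continuous outside $x_0$. Fix $g\in X$ with $\|g\|=1$ which vanishes near $K$, and define
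\[
\Lambda(f):=\int_\Omega V\cdot dDf,\qquad Lf:=f+\Lambda(f)g.
\]
Since $\Lambda(g)=0$, the operator $L$ is invertible. Let $\tau_1$ be the pull-back of $\tau_0$ under $L$.

We show that the unit ball is $\tau_1$-compact. Let $\|f_n\|\le1$. Along a subsequence, $f_n\to f$ in $\tau_0$, $\Lambda(f_n)\to\Lambda(f)+\lambda$ for some $\lambda\in\R$, and $|Df_n|$ converges weakly* in $\Omega$ to a measure $\rho\ge|Df|$. Since $d\ge2$, we have $|Df|(\{x_0\})=0$. Cutting off $V$ near $x_0$, we obtain $|\lambda|\le\rho(\{x_0\})$. Thus $|Df|(\Omega)+|\lambda|\le\rho(\Omega)$, and
\[
\|f+\lambda g\|\le\|f\|+|\lambda|\le\liminf_n\|f_n\|\le1.
\]
Moreover $Lf_n\to L(f+\lambda g)$ in $\tau_0$, that is, $f_n\to f+\lambda g$ in $\tau_1$.

So $Y_{\tau_0}$ and $Y_{\tau_1}$ are both preduals of $X$. The two topologies differ on the ball: the functions $h_k:=\1_{B_k}/\|\1_{B_k}\|$ tend to $0$ in $\tau_0$, while $\Lambda(h_k)\to1$, so that $h_k\to g$ in $\tau_1$.

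Suppose that the two preduals are linearly isometric. Taking adjoints, we get a surjective linear isometry $W$ of $X$ which is continuous from $\tau_0$ to $\tau_1$ on the ball. By the Main Theorem, $W^{-1}$ is a multiple of the composition with a similarity. Since $h_k\to0$ in $L^1$, it follows that $W^{-1}h_k\to0$ in $\tau_0$. Then $h_k=WW^{-1}h_k\to0$ in $\tau_1$, which is a contradiction.
\end{proof}

\begin{thebibliography}{ACMM01}

\bibitem[ABE12]{ABE}
W.~Arendt, M.~Biegert, and A.~F.~M. ter Elst.
Diffusion determines the manifold.
\emph{J. Reine Angew. Math.}, 667:1--25, 2012.

\bibitem[ACMM01]{ACMM}
L.~Ambrosio, V.~Caselles, S.~Masnou, and J.-M. Morel.
Connected components of sets of finite perimeter and applications to image processing.
\emph{J. Eur. Math. Soc.}, 3(1):39--92, 2001.

\bibitem[AFP00]{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
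Clarendon Press, 2000.

\bibitem[Ban32]{Ban}
S.~Banach.
\emph{Th\'eorie des op\'erations lin\'eaires}.
Warsaw, 1932.

\bibitem[BG22]{BG}
P.~Bonicatto and N.~A. Gusev.
On the structure of divergence-free measures on $\R^2$.
\emph{Adv. Calc. Var.}, 15, 2022.

\bibitem[BN]{BN}
M.~Biegert and R.~Nittka.
Isometric lattice homomorphisms between Sobolev spaces.
Preprint, arXiv.

\bibitem[CDT24]{CDT}
M.~C\'uth, M.~Doucha, and T.~Titkos.
Isometries of Lipschitz-free Banach spaces.
\emph{J. Lond. Math. Soc.}, 110, 2024.

\bibitem[DK06]{DK}
G.~Diestel and A.~Koldobsky.
Sobolev spaces with only trivial isometries.
\emph{Positivity}, 10:135--144, 2006.

\bibitem[Fed69]{Fed}
H.~Federer.
\emph{Geometric Measure Theory}.
Springer, 1969.

\bibitem[FJ03]{FJ}
R.~J. Fleming and J.~E. Jamison.
\emph{Isometries on Banach Spaces: Function Spaces}.
Chapman \& Hall/CRC, 2003.

\bibitem[Fle57]{Fle}
W.~H. Fleming.
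Functions with generalized gradient and generalized surfaces.
\emph{Ann. Mat. Pura Appl.}, 44, 1957.

\bibitem[Ng71]{Ng}
K.-F. Ng.
On a theorem of Dixmier.
\emph{Math. Scand.}, 29:279--280, 1971.

\bibitem[Roy88]{Roy}
H.~L. Royden.
\emph{Real Analysis}, third edition.
Macmillan, 1988.

\bibitem[Whi33]{Whi}
H.~Whitney.
2-isomorphic graphs.
\emph{Amer. J. Math.}, 55:245--254, 1933.

\end{thebibliography}

\end{document}
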